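\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{sit}[thm]{}

\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\Ga}{\mathbb G_{\mathrm a}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Spec}{Spec}

\title{Polar cylinders on del Pezzo conic bundles of degree two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a smooth del Pezzo surface of degree two, and let $B$ be a
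fiber of a conic bundle on $S$. We show that $S$ contains a
$(-K_S+aB)$-polar cylinder, where $a>0$, if and only if $a>1$ or two
$(-1)$-sections of the conic bundle are tangent. This settles the
length zero case of a question of Jang, Kim, and Perepechko. For general
$S$ we also decide the existence of a polar cylinder for every
polarization close to the anticanonical one. Both results determine
when the corresponding affine cones admit a $\Ga$-action.
\end{abstract}

\maketitle

\section*{Introduction}

We work over an algebraically closed field $\kk$ of characteristic
zero. We are interested in the polarizations of a smooth del Pezzo
surface of degree two whose affine cones carry an action of the additive
group $\Ga$. Our main result, Theorem \ref{main}, finds all of them in
the plane spanned by the anticanonical class and the class of a conic.

\begin{sit}{\bf Polar cylinders.}
Let $H$ be an ample $\R$-divisor on a smooth del Pezzo surface $S$. An
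{\em $H$-polar cylinder} is an open set
$U=S\setminus\supp D\simeq Z\times\A^1$, where $D\equiv H$ is an
effective $\R$-divisor. If $H$ is integral, then by a criterion of
Kishimoto, Prokhorov, and Zaidenberg \cite[Corollary 3.2]{KPZ1} such a
cylinder exists exactly when the cone
$\Spec\bigoplus_{\nu\ge0}H^0(S,\nu H)$ admits a non-trivial
$\Ga$-action.

There is no $(-K_S)$-polar cylinder if $K_S^2\le3$ \cite{KPZ2,CPW1}.
Answering a question of Prokhorov, Cheltsov, Park, and Won \cite{CPW2}
showed that for $K_S^2\ge3$ the anticanonical ray of a cubic surface is
the only ample ray without a polar cylinder. They extended the question
to lower degrees.
\end{sit}

\begin{sit}\label{known}{\bf Degree two.}
From now on $K_S^2=2$. After rescaling, any ample class can be written as
\begin{equation}\label{normal}
H\equiv-K_S+aB+\sum_{i=1}^{\ell}a_iE_i,\qquad a\ge0,\quad0<a_i<1.
\end{equation}
Here the $E_i$ are disjoint $(-1)$-curves and, if $a>0$, the curve $B$
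is a fiber of a conic bundle with $B\cdot E_i=0$. The number $\ell$ is
called the {\em Fujita rank} of $H$ if $a=0$, and the {\em length} of
$H$ if $a>0$. By \cite[\S2.2]{CPW2} an $H$-polar cylinder exists if
$\ell\ge3$, and does not exist if $a=0$ and $\ell\le1$. The case $a=0$,
$\ell=2$ was studied further in \cite{KW}.

Jang, Kim, and Perepechko \cite[Question 1.1]{JKP} ask what happens for
$a>0$ and $\ell\le2$. Their paper is devoted to length zero, where the
following notion appears.
\end{sit}

\begin{defi}[{\cite[Definition 2.5]{JKP}}]
A {\em tacnodal pair} consists of two $(-1)$-sections of the conic
bundle which meet at a single point, with multiplicity two.
\end{defi}

Such a pair lies over a hyperflex line of the branch quartic of the
anticanonical double cover $S\to\PP^2$. So a general $S$ has none.

\begin{thm}\label{main}
Let $S$ be a smooth del Pezzo surface of degree two, let $B$ be a fiber
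of a conic bundle on $S$, and let $a>0$ be a real number. Then $S$
contains a $(-K_S+aB)$-polar cylinder if and only if $a>1$ or the conic
bundle has a tacnodal pair.
\end{thm}

The `if' part is due to \cite{JKP}. The converse is obtained in
\cite[Theorems B and C]{JKP} for cylinders whose general fiber has
closure $F$ that is non-ample or satisfies $B\cdot F\le6$. We prove it
with no restriction on the cylinder, which is what is needed to exclude
$\Ga$-actions on the cone. For instance, we get the following.

\begin{cor}\label{cone}
Let $S\subset\PP^1\times\PP^2$ be a general surface of bidegree $(2,2)$,
and let $m,n$ be positive integers. The affine cone over
$(S,\cO_S(m,n))$ admits a non-trivial $\Ga$-action if and only if $m>n$.
\end{cor}

Our second result covers all lengths. It shows that near the
anticanonical ray the sufficient condition $\ell\ge3$ of \cite{CPW2} is
also necessary. The constant is not optimized.

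\begin{thm}\label{near}
Suppose that the branch quartic of $S$ has no hyperflex, and let $H$ be
as in \eqref{normal} with $2a+\sum a_i\le1/100$. Then $S$ contains an
$H$-polar cylinder if and only if $\ell\ge3$.
\end{thm}

We do not settle lengths one and two outside this neighborhood. Example
\ref{example} shows that the criterion of Theorem \ref{main} fails for
them.

As in \cite{KPZ2}, the proofs start from the failure of log canonicity
at the base point of the cylinder. We also use the convexity trick of
\cite{CPW1,CPW2}, which removes prescribed curves from the boundary. We
encode the base point by a concave function of one variable. An estimate
of Noether--Fano type then produces a section of the conic bundle that
follows the fibers of the cylinder to high order, and curves osculating
this section give incompatible bounds on the function. Section
\ref{prelim} sets up these tools. Theorem \ref{main} is proved in
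Section \ref{criterion}, and the remaining statements in Section
\ref{final}.

\section{Preliminaries}\label{prelim}

In this section $X$ is a smooth del Pezzo surface and $K=K_X$. A
{\em line} is a $(-1)$-curve. We write $\Gamma\subset D$ if $\Gamma$ is
a component of $D$.

\begin{sit}\label{pencil}{\bf The pencil of a cylinder}
(cf.\ \cite[\S1.1]{CPW2}, \cite[\S2.3]{JKP}).
Let $U=X\setminus\supp D\simeq Z\times\A^1$ be a polar cylinder. Since
$\Pic U=0$, the components of $D$ generate $\Pic X$. Hence the classes
for which $U$ is polar form an open set.

The closures of the fibers of $U\to Z$ form a pencil with general
member $F$. The irreducible components of its members are called the
{\em curves of the pencil}. Let $\pi\colon W\to X$ be the minimal
resolution of its base points; a tilde denotes proper transform on $W$.
Exactly one component $\Sigma$ of $W\setminus U$ is horizontal for the
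$\PP^1$-fibration $W\to\PP^1$, and it is a section. Either $W=X$, or
there is a single base point $p$. In the latter case $\Sigma$ is the
only exceptional $(-1)$-curve, so $\pi$ is the sequence of blowups of
the centers of $v=\ord_\Sigma$.

Let $A$ be the log discrepancy of $v$ over $X$. Intersecting with
$\tilde F$ we obtain
\begin{equation}\label{basic}
-K\cdot F=A+1,\qquad G\cdot F\ge v(G)\quad\text{for effective }G,
\end{equation}
with equality if $\supp G\subseteq\supp D$. If $K+D$ is numerically
equivalent to an effective divisor, then $v(D)\ge A+1$. So either $W=X$
and $\Sigma$ has coefficient at least $2$ in $D$, or $(X,D)$ is not log
canonical at $p$ and hence $\mult_pD>1$.

The union of $\Sigma$ and finitely many fibers of $W\to\PP^1$ is a simple
normal crossing tree of rational curves, and $\pi^{-1}(p)$ is a subtree.
This has the following consequences, which we use freely. Each
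component of $D$ is rational, smooth away from $p$, and has at most one
branch at $p$. Two components of $D$ have at most one common point. If
a curve $\Gamma$ of the pencil passes through $p$, then $\tilde\Gamma$
meets $\pi^{-1}(p)$ transversally at one point. The proper transforms
of two such curves are disjoint.
\end{sit}

\begin{sit}\label{discs}{\bf Discs and masses.}
Let $(x,y)$ be formal coordinates at $p$, and put $\alpha=v(x)$. There
are a Puiseux series $\varphi(x)$ of positive order and a rational
number $r>0$ such that
\[
v(f)=\alpha\cdot\ord_xf(x,\varphi+\zeta x^r)
\qquad\text{and}\qquad A=\alpha(1+r),
\]
where $\zeta$ is transcendental; see \cite[Chapter 4]{FJ}. For $t>0$ let
$\Delta_t$ be the {\em disc of depth $t$} around $\varphi$, that is, the
set of Puiseux series $\xi$ with $\ord(\xi-\varphi)\ge t$.

Let $G$ be an effective $\R$-divisor not containing $\{x=0\}$. Its
{\em roots} are the Puiseux solutions $y=\xi(x)$ of positive order of
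the local equations of its components. Each root is weighted by the
coefficient of its component. The {\em mass} of a disc is the total
weight of the roots in it. Let $\mu_G(t)$ be the mass of $\Delta_t$, and
put
\[
g_G(t)=\int_0^t(\mu_G(u)-1)\,du .
\]
We define $g_G(\Delta)$ for any disc $\Delta$ in the same way, using the
discs that contain $\Delta$. The step function $\mu_G$ is
non-increasing and left continuous, so $g_G$ is concave. We have
$v(G)=\alpha\int_0^r\mu_G$, whence
\begin{equation}\label{excess}
v(G)-A=\alpha\,(g_G(r)-1).
\end{equation}

A disc is called {\em rational} if it contains a power series. The disc
$\Delta_t$ is rational exactly when $t$ does not exceed the first
non-integral exponent of $\varphi$. A non-rational disc is disjoint from
one of its Galois conjugates, which has the same mass. So it carries at
most half of the total weight of the roots, and at most half of the
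mass of any rational disc containing it.

Recall that the local intersection number of two curves is the sum of
$\ord(\xi-\xi')$ over pairs of their roots. For a unibranch curve with
roots $\xi_1,\ldots,\xi_e$ and delta invariant $\delta_p$ one has
\begin{equation}\label{delta}
\sum_{i\ne j}\ord(\xi_i-\xi_j)=2\delta_p+e-1 .
\end{equation}

If $p$ lies on a smooth fiber $B_p$ of a given conic bundle, we take
$B_p=\{x=0\}$ unless stated otherwise. Then $\mu_G\le G\cdot B$, and
$B\cdot F\ge\alpha$ by \eqref{basic}.
\end{sit}

\begin{sit}\label{sections}{\bf Sections.}
Suppose that $X$ has a conic bundle with $n=8-K^2$ singular fibers, and
let $\sigma$ be a section. Let $e_1,\ldots,e_n$ be the components of the
singular fibers that meet $\sigma$. Contracting them we get a del Pezzo
surface $Y=\FF_0$ or $\FF_1$. The image $\bar\sigma$ of $\sigma$
contains the images $q_1,\ldots,q_n$ of the $e_i$, and
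\[
k:=\bar\sigma^2=\sigma^2+n .
\]
For $l\ge1$ with $l\equiv k-1\pmod2$, let $L_l$ be the class on $Y$ with
$L_l\cdot B=1$ and $L_l^2=l-1$. We use the same symbol for its pullback
to $X$. It is nef, and
\begin{equation}\label{classes}
\begin{gathered}
h^0(L_l)=-K\cdot L_l=l+1,\qquad\sigma\cdot L_l=\tfrac{k+l-1}2,\\
L_l\sim-K-\sigma+\tfrac{k+l-5}2B,\qquad
L_{k+1}\sim\sigma+\textstyle\sum e_i .
\end{gathered}
\end{equation}
If a section $\tau$ meets none of the $e_i$, then adjunction on $Y$ gives
\begin{equation}\label{pair}
\sigma+\tau\sim-K+(\sigma\cdot\tau-2)B .
\end{equation}
\end{sit}

The next lemma is used in the proofs of both theorems.

\begin{lem}\label{cusp}
Let $B$ be a fiber of a conic bundle on $X$, and let $E_1,\ldots,E_\ell$
be disjoint lines with $B\cdot E_i=0$, where $K^2+\ell\le4$. Suppose that
$D\equiv-K+aB+\sum a_iE_i$, with $a,a_i\ge0$, defines a polar cylinder.
Then no component of $D$ belongs to $|-K|$.
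\end{lem}

\begin{proof}
Such a component $C$ has a cusp at $p$ by \ref{pencil}. Since $C$ has
degree one on every line, no line passes through $p$. So $B_p$ is
smooth, and $C$ has two conjugate roots, whose difference has order
$3/2$. Let $\Delta^*$ be the disc of depth $3/2$ containing them.

Let $c$ and $d$ be the coefficients of $C$ and $B_p$ in $D$. Then
$c\le1$, since $D\cdot B=2$. If $c=1$, all components of $D$ have even
degree on $B$ and cannot generate $\Pic X$. Thus $c<1$, and we put
\[
G=\frac{D-cC-dB_p}{1-c}\equiv-K+bB+\sum b_iE_i,\qquad
b=\frac{a-d}{1-c},\quad b_i\ge0 .
\]
If $b<0$, then $B_p\subset D$ and $B\cdot F=\alpha$. So in all cases
\eqref{basic} gives $v(G)\ge A+1+b\alpha$ and $v(C)=A+1$. By
\eqref{excess}, $g_G(r)>1+b$ and $g_C(r)>1$. Let $s\le r$ be the largest
number with $\Delta_s$ rational. Both masses are at most $1$ on $(s,r]$,
so
\[
g_G(s)>1+b,\qquad g_C(s)>1 .
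\]

Let $t$ be the depth of the smallest disc containing $\Delta_s$ and
$\Delta^*$. A rational disc contains both roots of $C$ or neither.
Hence $g_C(s)=t-(s-t)$, and so $(s-t)+(3/2-t)<1/2$. Since
$|\mu_G-1|\le1$, we get $g_G(\Delta^*)>b+1/2$. Therefore
\[
(G\cdot C)_p\ge2\bigl(g_G(\Delta^*)+3/2\bigr)>4+2b .
\]
The contraction of the $E_i$ is an isomorphism near $p$. The images of
$G$ and $C$ under it have intersection number $K^2+\ell+2b\le4+2b$, a
contradiction.
\end{proof}

\section{The criterion}\label{criterion}

Here we prove Theorem \ref{main}. The first lemma is contained in
\cite[Theorem B]{JKP}; for completeness we recall the argument given
there.

\begin{lem}\label{jkp}
Let $S$, $B$, $a$ be as in Theorem \ref{main}, and let $H=-K_S+aB$. If
$a>1$ or there is a tacnodal pair, then $S$ contains an $H$-polar
cylinder. If $a<1$ and there is no tacnodal pair, then $F$ is ample for
every $H$-polar cylinder.
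\end{lem}

\begin{proof}
Take a $(-1)$-section $\sigma$, from a tacnodal pair if there is one.
Then $k=5$, $Y=\FF_1$, and the negative section of $Y$ has class
$-K_S-\sigma$. If it is tangent to $\sigma$, call it $\tau$. Otherwise
its contraction maps $\bar\sigma$ to a nodal plane cubic. The three
flexes of this cubic are collinear, so one of them is not among the
$q_i$; let $\tau$ be the transform of the tangent line there.

In both cases $\sigma$ and $\tau$ meet at a single point $p$, with
multiplicity $m=2$ or $3$ respectively. If $a>m-2$ and $\epsilon>0$ is
small, the divisor
\[
(1+\epsilon)\sigma+(1-\epsilon)\tau+\epsilon\sum e_i
+\bigl(a-m+2-\epsilon(5-m)\bigr)B_p\equiv H
\]
has positive coefficients. The complement of its support is
$\A^1\times(\A^1\setminus\{0\})$.

Now let $a<1$ and suppose that $F$ is not ample. We claim that $D$ can
be chosen with a coefficient $c>1$. This is clear if $W=S$. Otherwise
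$F^2>0$, and $F\cdot E=0$ for some line $E$. As $Z$ is affine, $\supp D$
contains a member of the pencil. Adding to $D$ a small multiple of a
difference of two members, we may assume that $E\subset D$. By the Hodge
index theorem every other component of $D$ meeting $E$ has positive
degree on $F$, so it passes through $p$. By \ref{pencil} there is just
one such component, and it meets $E$ once. Its coefficient exceeds
$D\cdot E\ge1$, which proves the claim.

Let $\sigma$ be a component with coefficient $c>1$. If $\sigma\cdot B=0$,
then $D-a\sigma$ defines a cylinder that is polar for $-K_S$ or for
$-K_S+aE'$ with $E'$ a line. This contradicts \ref{known}. So $\sigma$ is
a section, and $k\ge5$. If $k$ is even, then $2+a=D\cdot L_1\ge ck/2>3$,
which is false. So $k$ is odd, and $3+a=D\cdot L_2\ge c(k+1)/2$ gives
$k=5$. The line $\tau\sim-K_S-\sigma$ satisfies $D\cdot\tau=1+a<2c$, so
$\tau\subset D$. By \ref{pencil}, $\sigma$ and $\tau$ form a tacnodal
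pair.
\end{proof}

To treat base points on smooth and on singular fibers at the same time
we consider the following situation.

\begin{sit}\label{setup}{\bf Setup.}
Let $X$ be a del Pezzo surface with a conic bundle having $n\in\{5,6\}$
singular fibers. Let $D\equiv-K+aB$, where $0<a<1$, define a polar
cylinder whose pencil has a base point $p$ on a smooth fiber $B_p$.
Assume that
\begin{enumerate}
\item[(i)] every curve of the pencil passes through $p$;
\item[(ii)] if $n=6$, there is no tacnodal pair;
\item[(iii)] if $n=5$, no line passes through $p$, and on $W$ the proper
transforms of the curves of the pencil are disjoint from that of the
first exceptional curve.
\end{enumerate}
\end{sit}

\begin{prop}\label{key}
The situation of \ref{setup} does not occur.
\end{prop}

We assume \ref{setup} until the end of the proof of this proposition.
Note that every section through $p$ has $k\ge5$.

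\begin{sit}\label{minimal}{\bf A minimal divisor.}
Consider the effective divisors supported in $\supp D$ with class
$-K+bB$ for some $b\in\R$. They all have $b\ge0$. Indeed, otherwise a
convex combination of one of them with $D$ would define a $(-K)$-polar
cylinder, which does not exist in degrees $2$ and $3$ \cite{KPZ2,CPW1}.
These divisors form a polyhedron, so we can fix one of them,
\[
G\equiv-K+bB,\qquad0\le b<1,
\]
with $b$ minimal. Suppose that an effective divisor of class
$\lambda(-K)+b'B$ is supported in $\supp G$. Subtracting a small
multiple of it from $G$ and rescaling, we see that
\begin{equation}\label{min}
b'\le\lambda b .
\end{equation}
In particular $B_p\not\subset G$. By (i), no component of $G$ lies in a
fiber of the conic bundle. We record two further properties.

\smallskip
(M1) {\em A component of $G$ which is not a section has coefficient at
most $1/2$.}

Indeed, $G$ has degree one on each component of a singular fiber. So a
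counterexample would meet each of these components exactly once, and
would have class $-K+b'B$ with $b'$ an integer. Then $0\le b'\le b$
gives $b'=0$, contrary to Lemma \ref{cusp}.

\smallskip
(M2) {\em Let $\sigma\subset G$ be a section with coefficient $c$. Then
$c\le1$, and any other component meeting one of the $e_i$ has
coefficient at most $1-c$. Every other section $\tau\subset G$ meets one
of the $e_i$.}

The first sentence follows from $G\cdot e_i=1$. If $\tau$ meets no
$e_i$, then $\sigma+\tau\sim-K$ by \eqref{pair} and the same integrality
argument. For $n=6$ this is a tacnodal pair. For $n=5$ one of
$\sigma,\tau$ is a line through $p$. Both are excluded.

\smallskip
Write $\mu=\mu_G$, $g=g_G$, and $\nu=(B\cdot F)/\alpha\ge1$. By
\eqref{basic} and \eqref{excess},
\begin{equation}\label{top}
g(r)=1+b\nu+1/\alpha>1+b .
\end{equation}
\end{sit}

\begin{lem}\label{depth}
There is $s\in(1,r]$ such that $g(s)>1+b$ and $\mu(s)>1$; in particular
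$\Delta_s$ is rational. If $n=5$, we can choose $s$ so that $\Delta_s$
contains all roots of $G$.
\end{lem}

\begin{proof}
Since $\mu\le2$, we have $g(t)\le t$, so the condition $s>1$ is
automatic. The least point $s_0$ where $g$ attains its maximum on $[0,r]$
satisfies the first assertion. Let $n=5$, and suppose that some root
lies outside $\Delta_{s_0}$. Let $s<s_0$ be the largest number such that
$\Delta_s$ contains all roots. It suffices to show that $g(s)>1+b$.

Let $r_0\in[s_0,r]$ be the largest number with $\Delta_{r_0}$ rational,
and choose $y$ so that $0\in\Delta_{r_0}$. The first blowups in $\pi$ are
toric in the coordinates $(x,y)$. They produce a chain of curves $R_t$,
ordered by the slope $t=\ord_{R_t}(y)/\ord_{R_t}(x)$. This chain starts
with the first exceptional curve $R_1$ and contains $R_{r_0}$. Any
remaining blowups lie over a point of $R_{r_0}$ which is on no other
$R_t$.

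Take a component $\Gamma\subset G$ with roots of order $s$. By (iii),
$\tilde\Gamma$ does not meet $R_1$. It meets $\pi^{-1}(p)$ transversally
at one point, so $s>1$, the curve $R_s$ occurs in the chain, and
$\tilde\Gamma$ meets $R_s$.

Suppose that $\Gamma'$ is a curve of the pencil such that $\tilde\Gamma'$
is a $(-1)$-curve meeting $R_t$, where $1<t\le s$. Let $c'\ge0$ be its
coefficient in $G$, and let $e=\ord_{R_t}(x)$. By \ref{pencil} and (i),
$\tilde\Gamma'$ is disjoint from the proper transforms of the other
components of $G$. Hence
\[
G\cdot\Gamma'=e\,(g(t)+t)-c',\qquad-K\cdot\Gamma'=e\,(1+t),\qquad
B\cdot\Gamma'\ge e .
\]
It follows that $g(t)\ge1+b+c'/e$. As $g$ is strictly increasing on
$[0,s]$, we are done if $\tilde\Gamma^2=-1$, or if such a $\Gamma'$
exists with $t<s$.

Otherwise, consider the fiber of $W\to\PP^1$ containing $R_s$. It has two
branches at $R_s$ without $(-1)$-curves. One is $\tilde\Gamma$. The other
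consists of the $R_t$ with $t<s$ and the proper transforms attached to
them. Neither branch meets $\Sigma$. Contract this fiber onto its
component meeting $\Sigma$. No curve of the two branches can be
contracted before $R_s$. So $R_s$ is contracted at a moment when it has
at least three neighbors in the fiber. But a $(-1)$-curve in a fiber of
a $\PP^1$-fibration has at most two, a contradiction.
\end{proof}

Fix $s$ as in Lemma \ref{depth}. For a section $\sigma\subset G$ with
root $\xi_\sigma$ put $i_\sigma=\ord(\xi_\sigma-\varphi)$. We call
$\sigma$ {\em deep} if $i_\sigma\ge s$, and {\em shallow} otherwise. For
$n=5$ there are no shallow sections.

\begin{lem}\label{heavy}
\begin{enumerate}
\item[(a)] A shallow section $\sigma$ satisfies $i_\sigma\le\sigma^2+2$,
unless it is a line with $i_\sigma=2$.
\item[(b)] There is a section $\sigma\subset G$ with
$2\min(i_\sigma,s)-s-\sigma^2>(n-2)/2$. If $n=6$, its coefficient
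exceeds $1/2$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The number $i_\sigma$ is an integer, because $\Delta_s$ is rational.
Let $c$ be the coefficient of $\sigma$. The roots in $\Delta_s$ give
\[
i_\sigma<i_\sigma\,\mu(s)\le(G-c\sigma)\cdot\sigma
=(1-c)\sigma^2+2+b<\max(\sigma^2,0)+3 .
\]

(b) For a component $\Gamma$ of $G$ let $c_\Gamma$ be its coefficient,
let $d_\Gamma=B\cdot\Gamma$, and put
\[
\psi(\Gamma)=-K\cdot\Gamma+d_\Gamma(s-1)-2\int_0^s\mu_\Gamma .
\]
We have $\sum c_\Gamma d_\Gamma=2$ and
\begin{equation}\label{sum}
\sum c_\Gamma\psi(\Gamma)=K^2-2+2b-2g(s)<4-n .
\end{equation}
Consider the bilinear form
\[
\langle\Gamma,\Gamma'\rangle=\Gamma\cdot\Gamma'+\int_0^s
\bigl((d_\Gamma-\mu_\Gamma)(d_{\Gamma'}-\mu_{\Gamma'})
-\mu_\Gamma\mu_{\Gamma'}\bigr).
\]
It is non-negative on pairs of distinct components, since
$\int_0^s\mu_\Gamma\mu_{\Gamma'}\le(\Gamma\cdot\Gamma')_p$. Expanding, we
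find
\[
\langle G,\Gamma\rangle=\psi(\Gamma)-d_\Gamma(g(s)-1-b)<\psi(\Gamma).
\]
For integers $d,m$ one has $m(m-1)-(d-1)(2m-d)=(d-m)(d-m-1)\ge0$. So
adjunction and \eqref{delta} give
\[
\Gamma^2+K\cdot\Gamma+d_\Gamma+1\ge\int_0^s\mu_\Gamma(\mu_\Gamma-1)
\ge(d_\Gamma-1)\int_0^s(2\mu_\Gamma-d_\Gamma).
\]
This says that $\langle\Gamma,\Gamma\rangle\ge\psi(\Gamma)-1$. Therefore
$\psi(\Gamma)>c_\Gamma(\psi(\Gamma)-1)$, and so
\begin{equation}\label{light}
c_\Gamma\le1/2\quad\Longrightarrow\quad\psi(\Gamma)>-1 .
\end{equation}
By \eqref{sum}, some component satisfies
$\psi(\Gamma)<-(n-4)d_\Gamma/2$. By (M1) and \eqref{light} it is a
section $\sigma$. Since $\psi(\sigma)=\sigma^2+1+s-2\min(i_\sigma,s)$,
this is the required inequality. For $n=6$ we have $\psi(\sigma)<-1$, so
$c_\sigma>1/2$ by \eqref{light}.
\end{proof}

\begin{sit}\label{along}{\bf Estimates along a section.}
Let $\sigma\subset G$ be any section, with coefficient $c$. Put
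\[
\gamma=1-c,\qquad j=k-3=\sigma^2+n-3\ge2,\qquad G'=G-c\sigma .
\]
For $0\le M\le G'$ let $\omega_M(t)$ be the weighted sum of
$\min(t,\ord(\xi-\xi_\sigma))$ over the roots $\xi$ of $M$. This function
is concave and non-decreasing, it vanishes at $0$, and its slopes are at
most $M\cdot B$. If an irreducible curve $T\not\subset M$ satisfies
$(T\cdot\sigma)_p\ge t$, then $(M\cdot T)_p\ge\omega_M(t)$. We write
\[
\omega=\omega_{G'},\qquad h(t)=\omega(t)-\gamma t .
\]
Then $h(t)=g(t)$ for $t\le\min(i_\sigma,r)$. From
$\omega(t)\le G'\cdot\sigma=\gamma\sigma^2+2+b$ and $\sigma^2\le j-2$ we
get
\begin{equation}\label{self}
h(t)\le2+b-\gamma(t-\sigma^2)\qquad\text{and}\qquad\omega(t)<j+1 .
\end{equation}
\end{sit}

\begin{lem}\label{tests}
In the notation of \ref{along} the following hold.
\begin{enumerate}
\item[(a)] $h(j+2)\le1+b$.
\item[(b)] There are an integer $u\ge0$ and a section $\tau\ne\sigma$,
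with coefficient $z\in[0,\gamma]$ in $G$, with the following properties.
If $z>0$, then $(\tau\cdot\sigma)_p=j-u$ and $\tau^2=j-2-2u$. If $z=0$
or $u=0$, then
\begin{align}
h(t)&\le b+\gamma+z+(\gamma-z)(j-t)&&\text{for }t\le j,\label{left}\\
h(t)&\le\frac tj(b+\gamma)+z\Bigl(j-\frac{j-1}j\,t\Bigr)
&&\text{for }t\ge j.\label{right}
\end{align}
\end{enumerate}
\end{lem}

\begin{proof}
Let $l\in\{j,j+2\}$. Since $h^0(L_l)=l+1$, some member of $|L_l|$ on $Y$
meets $\bar\sigma$ at $p$ with multiplicity at least $l$. It is the sum
of a section $\bar\tau$ and $u\ge0$ fibers. We have
$\bar\tau^2=l-1-2u<k$, so $\bar\tau\ne\bar\sigma$, and
$(\bar\tau\cdot\bar\sigma)_p\ge l-u$. Let $\tau\subset X$ be its proper
transform, let $z$ be its coefficient in $G$, and let $M=G'-z\tau$. As
$M$ contains no $e_i$,
\begin{equation}\label{test}
M\cdot L_l\ge M\cdot\tau+u\,M\cdot B\ge\omega_M(l-u)+u\,M\cdot B
\ge\omega_M(l).
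\end{equation}

For $l=j+2$ we have $\bar\tau\cdot\bar\sigma=l-u$, so $\bar\tau$ passes
through no $q_i$. Thus $z=0$ by (M2). Now (a) follows from \eqref{test}
and $G'\cdot L_{j+2}=1+b+\gamma(j+2)$.

For $l=j$ we have $\bar\tau\cdot\bar\sigma=j-u+1$. If $z>0$, then by (M2)
the curve $\bar\tau$ passes through some $q_i$, hence through exactly
one. This gives $z\le\gamma$ and the stated values of
$(\tau\cdot\sigma)_p$ and $\tau^2$. Inequality \eqref{test} reads
\[
\omega_M(j)\le b+\gamma(j+1)-z(j-1).
\]
If $z=0$ or $u=0$, then $h(t)=\omega_M(t)+z\min(t,j)-\gamma t$. It remains
to use $\omega_M(t)\le\max(1,t/j)\,\omega_M(j)$.
\end{proof}

\begin{lem}\label{deep}
There is a deep section $\sigma$ with $s-\sigma^2>(n-2)/2$.
\end{lem}

\begin{proof}
Take $\sigma$ from Lemma \ref{heavy}(b), and suppose that it is shallow.
Then $n=6$, $\gamma<1/2$, and $i_\sigma>\sigma^2+2$. By Lemma
\ref{heavy}(a), $\sigma$ is a line with $i_\sigma=2$. Hence $j=2$ and
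$2<s<3$.

Apply Lemma \ref{tests}(b). If $z>0$, then $u=0$ and $\tau^2=0$, since
$\tau^2\ge-1$. If in addition $\tau$ is deep, it is the required section.
In the remaining cases $z=0$ or $i_\tau\le2$, so $\mu\le2-c-z$ on
$(2,s]$. Then \eqref{left} gives
\[
g(s)\le b+\gamma+z+(\gamma-z)(s-2)\le b+2\gamma<1+b,
\]
a contradiction.
\end{proof}

From now on $\sigma$ is a deep section with $\sigma^2$ minimal, and we
use the notation of \ref{along} for it. Put
\[
\beta=\min(i_\sigma,r)\in[s,r],\qquad\theta=h(\beta)-1-b=g(\beta)-1-b .
\]
The concavity of $g$, Lemma \ref{deep}, and \eqref{self} give
\begin{equation}\label{gamma}
\theta>0,\qquad\beta-\sigma^2>\frac{n-2}2,\qquad
\gamma(\beta-\sigma^2)\le1-\theta .
\end{equation}
Recall that $\sigma^2=j-3$ for $n=6$, and $\sigma^2=j-2$ for $n=5$.

\begin{lem}\label{upper}
\begin{enumerate}
\item[(a)] If $j=3$, then $h(\beta)\le\beta(b-1+2\gamma)$.
\item[(b)] Inequalities \eqref{left} and \eqref{right} hold, and $z=0$
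if $n=5$.
\item[(c)] If $j=2$, then $h(5)\le2b+2\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Here $Y=\FF_0$, and \eqref{gamma} gives $\beta>2$ and
$\gamma\beta<1$. Let $\tau_1$ be the proper transform of the member of
$|L_1|$ through $p$. Suppose that it has coefficient $z_1>0$ in $G$. By
(M2), $z_1\le\gamma$ and this member passes through some $q_i$. It passes
through only one, since $\tau_1^2\ge-1$. So $\tau_1$ is a line with
$\tau_1\cdot\sigma=2$, and by \ref{pencil} it is tangent to $\sigma$ at
$p$. For $M=G'-z_1\tau_1$ we get
$\omega_M(2)\le M\cdot\tau_1=b-1+2\gamma+z_1$. Hence
\[
h(\beta)\le2z_1+\frac\beta2(b-1+z_1)<1+\frac12+b-1,
\]
contrary to $\theta>0$. Thus $\tau_1\not\subset G$, and
$\omega(1)\le G'\cdot L_1=b-1+3\gamma$. This implies (a).

(b) Suppose that $z>0$ and $u>0$. Then $\tau^2<\sigma^2$, so $\tau$ is
shallow. Hence $i_\tau=(\tau\cdot\sigma)_p=j-u=\tau^2+2+u$. Lemma
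\ref{heavy}(a) forces $u=1$ and $j=3$. Then $\tau=\tau_1$, which was
excluded in (a). So $z=0$ or $u=0$, and both inequalities hold.

Now let $n=5$ and $z>0$. Then $\tau$ is deep, $\sigma^2=\tau^2=j-2$, and
$\sigma\cdot\tau=j$. Also $s>j-1/2$ by Lemma \ref{deep}. For
$M=G'-z\tau$ we have
\[
2\omega_M(s)\le M\cdot(\sigma+\tau)=2(j+b)-2(c+z)(j-1).
\]
Therefore
$g(s)=\omega_M(s)+(c+z-1)s\le1+b+(\gamma-z)(j-1-s)\le1+b$, a
contradiction.

(c) Here $Y=\FF_1$ and $\gamma\beta<1$. The negative section passes
through no $q_i$, so its transform $\sigma'$ is not in $G$ by (M2). If
$p\in\sigma'$, then $\omega(1)\le G'\cdot\sigma'=b-1+2\gamma$. This gives
$h(\beta)\le\gamma\beta<1$, which is false. So $p\notin\sigma'$.

Contracting $\sigma'$ we map $\bar\sigma$ to an irreducible plane cubic.
It is smooth at $p$ and has a double point $q_0$ at the image of
$\sigma'$. The class of a line in $\PP^2$ is $L_2$, and
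$G'\cdot L_2=b+3\gamma$.

If $p$ is a flex, the tangent line at $p$ misses $q_0,\ldots,q_n$. Its
transform is a section, which is not in $G$ by (M2). So
$\omega(3)\le b+3\gamma$, and hence $\omega(5)\le2b+6\gamma$.

If $p$ is not a flex, there is a smooth conic meeting the cubic at $p$
with multiplicity at least $5$. It misses $q_0$. Let $Q$ be its
transform, and let $z'$ be the coefficient of $Q$ in $G$. If the conic
misses all $q_i$, then $2\sigma+Q\sim2(-K+B)$, so $z'=0$ by \eqref{min}.
Otherwise $z'\le\gamma$ by (M2). In both cases
\[
\omega(5)\le5z'+(G'-z'Q)\cdot2L_2=2b+6\gamma+z'\le2b+7\gamma .
\]
Thus $h(5)\le2b+2\gamma$, whether or not $p$ is a flex.
\end{proof}

Intersecting the same kind of curves with $F$ gives bounds in the
opposite direction.

\begin{lem}\label{lower}
We have $\beta\ne j+2$. If $\beta>j+1$, then
\begin{equation}\label{low1}
\theta\ge\frac{b\,(\beta-j-2)}{j+1}.
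\end{equation}
If moreover $j\ge3$ or $\beta$ is not an integer, then
\begin{equation}\label{low2}
\theta\ge\frac{b\,(\min(\beta,j+2)-j-1)}j .
\end{equation}
\end{lem}

\begin{proof}
The first claim follows from Lemma \ref{tests}(a). Put
$\eta=r-\beta+1/\alpha$. By \eqref{basic}, $\sigma\cdot F=\alpha\beta$ and
$(-K-\sigma)\cdot F=\alpha(1+\eta)$. A member $T\in|L_{j+2}|$ with
$(T\cdot\sigma)_p\ge j+2$ satisfies
$T\cdot F\ge v(T)\ge\alpha\min(\beta,j+2)$. Also
$L_{j+4}\cdot F\ge\sigma\cdot F$. By \eqref{classes} these inequalities
read
\begin{equation}\label{Ftests}
j(\nu-1)+\eta\ge\min(\beta,j+2)-j-1,\qquad
(j+1)(\nu-1)+\eta\ge\beta-j-2 .
\end{equation}

Let $J$ be the right limit of $\mu$ at $\beta$ if $\beta<r$, and let
$J=0$ otherwise. Then $g(r)\le g(\beta)+(r-\beta)(J-1)$, so \eqref{top}
gives
\begin{equation}\label{gain}
\theta\ge b(\nu-1)+(1-J)\eta .
\end{equation}
For $\beta<t\le r$ the disc $\Delta_t$ does not contain $\xi_\sigma$.
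Hence $J\le\mu_{G'}(\beta)\le\omega(\beta)/\beta<(j+1)/\beta$ by
\eqref{self}.

Let $\beta>j+1$. If $\beta$ is not an integer, these discs are
non-rational, so $2J\le\mu_{G'}(\beta)<1$ and $1-J>1/2$. If $\beta$ is
an integer, then $\beta\ge j+3$ and $1-J>2/(j+3)$. Thus always
$1-J\ge1/(j+1)$, and $1-J\ge1/j$ under the hypothesis of \eqref{low2}.
Now combine \eqref{Ftests} and \eqref{gain}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
We exclude every value of $\beta$, using $h(\beta)=1+b+\theta$ and $b<1$.

\smallskip
{\em Case 1: $\beta=j-\delta$ with $\delta\ge0$.}
If $n=6$, then \eqref{gamma} gives $\delta<1$ and $\gamma<1/2$. So
\eqref{left} yields $h(\beta)\le b+2\gamma<1+b$. If $n=5$, then
$\delta<1/2$, $\gamma<1/(2-\delta)$, and $z=0$. So
$h(\beta)\le b+\gamma(1+\delta)<1+b$. Both contradict $\theta>0$.

\smallskip
{\em Case 2: $\beta=j+\delta$ with $0<\delta<2$.}
If $\delta>1$, then $\theta\ge b(\delta-1)/j$ by \eqref{low2}. So for all
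$\delta$ in this range \eqref{right} gives
\[
1\le\frac{b\min(\delta,1)}j+\Phi(z),\qquad\text{where}\quad
\Phi(z)=\frac{\gamma\beta}j+z\Bigl(j-\frac{j-1}j\,\beta\Bigr).
\]
The first summand is less than $\min(\delta,1)/2$. From
$\gamma(2+\delta)<1$ we get $\Phi(0)<1/2$. So the inequality fails for
$z=0$, which settles $n=5$. For $n=6$ we have
$\Phi(\gamma)\le2\gamma<2/(3+\delta)$, and
\[
\frac{\min(\delta,1)}2+\frac2{3+\delta}\le1 .
\]
So the inequality fails for $z=\gamma$ as well. By linearity it fails for
all $z\in[0,\gamma]$.

\smallskip
In the remaining cases $\beta>j+2$. Then \eqref{low1} reads
\begin{equation}\label{bbeta}
b\beta\le(j+1)\theta+(j+2)b .
\end{equation}
Since $\sigma^2\le j-2$, we get from \eqref{gamma} that $\theta\le1$ and
\begin{equation}\label{gbeta}
\gamma\beta\le\frac{j+2}4\,(1-\theta).
\end{equation}

\smallskip
{\em Case 3: $\beta>j+2$ and $j\ge4$.}
The coefficient of $z$ in \eqref{right} is negative at $t=\beta$, so
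$1+b+\theta\le(b\beta+\gamma\beta)/j$. With \eqref{bbeta} and
\eqref{gbeta} this gives the contradiction
\[
1\le\frac{\theta+2b}j+\frac{j+2}{4j}(1-\theta)
\le\frac\theta4+\frac12+\frac38(1-\theta)<1 .
\]

\smallskip
{\em Case 4: $\beta>5$ and $j=3$.}
By Lemma \ref{upper}(a) and \eqref{gbeta},
$1+b+\theta\le5(b-1)+\frac52(1-\theta)$. That is, $7+7\theta\le8b$. But
$\theta\ge b/3$ by \eqref{low2}, so $b\ge21/17$, a contradiction.

\smallskip
{\em Case 5: $\beta>4$ and $j=2$.}
We use Lemma \ref{upper}(c). If $\beta<5$, then
\[
1+b+\theta\le h(5)+\gamma\le2b+3\gamma\le2b+\tfrac34(1-\theta).
\]
That is, $1+7\theta\le4b$. But $\theta\ge b/2$ by \eqref{low2}, so
$b\ge2$. If $\beta\ge5$, then concavity, \eqref{bbeta}, and
\eqref{gbeta} give
\[
1+b+\theta\le\tfrac\beta5\,h(5)\le\tfrac25(b\beta+\gamma\beta)
\le\tfrac25(1+4b+2\theta).
\]
That is, $3+\theta\le3b$. Both conclusions contradict $b<1$.
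\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The `if' part is in Lemma \ref{jkp}. Suppose that there is no tacnodal
pair and that $D\equiv-K_S+aB$ defines a polar cylinder, where
$0<a\le1$. By the openness noted in \ref{pencil} we may assume that
$a<1$. By Lemma \ref{jkp}, $F$ is ample. So the pencil has a base point
$p_0$, and all its curves pass through $p_0$. If $p_0$ lies on a smooth
fiber, we are in the situation of \ref{setup} with $X=S$.

Otherwise $p_0$ lies on a component $e$ of a singular fiber. Since
$D\cdot e=1<\mult_{p_0}D$, we have $e\subset D$. Contract $e$ to a point
$p$ of a cubic surface $X$. The cylinder is unchanged and is polar for
$-K_X+aB$. The fiber through $p$ is smooth, and no line passes through
$p$ because $S$ is a del Pezzo surface. The surface $W$ is also the
minimal resolution of the pencil on $X$, with first exceptional curve
$e$. The proper transform of any other curve of the pencil meets the
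preimage of $p_0$, so by \ref{pencil} it misses $\tilde e$. We are again
in the situation of \ref{setup}. In both cases we contradict
Proposition \ref{key}.
\end{proof}

\section{Further results and examples}\label{final}

\begin{proof}[Proof of Corollary \ref{cone}]
Write $S=\{t_0^2Q_0+2t_0t_1Q_1+t_1^2Q_2=0\}$, where the $Q_i$ are general
ternary quadratic forms. Then $-K_S=\cO_S(0,1)$ and $B=\cO_S(1,0)$. The
surface $S$ is the double plane branched along $Q_1^2-Q_0Q_2=0$. Every
smooth plane quartic has an equation of this form, so this quartic is
general and has no hyperflex. Apply Theorem \ref{main} with $a=m/n$, and
then \cite[Corollary 3.2]{KPZ1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{near}]
For $\ell\ge3$ a cylinder exists by \cite{CPW2}. Let $\ell\le2$, and
suppose that $D=\sum c_i\Gamma_i\equiv H$ defines a polar cylinder. Also
for $a=0$ there is a conic bundle with $B\cdot E_i=0$, so Lemma
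\ref{cusp} applies. Thus no $\Gamma_i$ is anticanonical.

Let $\iota$ be the involution of the double cover $S\to\PP^2$, so that
$\Gamma+\iota\Gamma\sim(-K_S\cdot\Gamma)(-K_S)$ for every curve $\Gamma$.
Put $d_i=-K_S\cdot\Gamma_i$. Our hypothesis gives
\[
\sum c_id_i\le2.01,\qquad D^2\le2.02,\qquad
D\cdot L\le1.02\quad\text{for every line }L .
\]

{\em Step 1: the coefficients.}
If $\Gamma_i$ is a line, it meets $\iota\Gamma_i$ in two distinct points,
as there is no hyperflex. So $\iota\Gamma_i\not\subset D$, and
$c_i\le\frac12D\cdot\iota\Gamma_i\le0.51$. If $d_i=2$, then
$\Gamma_i^2=0$ and $\iota\Gamma_i$ is nef, so
$4c_i\le D\cdot\iota\Gamma_i\le2.02$. If $d_i\ge3$, then $c_i\le0.67$. In
particular the pencil has a base point $p$.

In \ref{discs} we now take $x$ general, so that
$\mu_D(1)=m:=\mult_pD$. Write $g=g_D$. Then $g(r)>1$ by \eqref{excess}.
Let $t\ge1$ be an integer with $\Delta_t$ rational, and let
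$m_i=\mu_{\Gamma_i}(t)$. If $m_i>0$, then $\Gamma_i$ has multiplicity
$m_i$ at the first $t$ infinitely near points of a fixed smooth germ
through $p$. So $\Gamma_i\cdot\Gamma_j\ge tm_im_j$ for $i\ne j$, and
$\Gamma_i^2\ge d_i-2+tm_i(m_i-1)$. Summing up,
\begin{equation}\label{genus}
t\,\mu_D(t)^2\le2.02+\sum c_i^2\,(tm_i+2-d_i).
\end{equation}

{\em Step 2: $m<1.9$.}
At most three lines of $D$ pass through $p$. Indeed, the sum $\Lambda$ of
four such lines would have an ordinary quadruple point at $p$, with
$\Lambda^2=8$ and $-K_S\cdot\Lambda=4$. By the Hodge index theorem
$\Lambda\equiv-2K_S$, so $v(\Lambda)=2A+2$ by \eqref{basic}. But
$(S,\frac12\Lambda)$ is log canonical.

Take $t=1$. If $m_i\ge d_i$, then $d_i^2-2\le\Gamma_i^2\le d_i^2/2$, so
$d_i\le2$. Components with $d_i\le2$ are smooth, so $\Gamma_i$ is a line
through $p$. All other components have $d_i-m_i\ge1$. Hence their
coefficients sum to at most $2.01-m$. Now \eqref{genus} gives
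\[
m^2\le2.02+6\cdot0.51^2+(2.01-m)^2,
\]
and so $m<1.9$.

{\em Step 3: the depth.}
Let $s$ be the least point where $g$ attains its maximum on $[0,r]$.
Then $g(s)>1$ and $\mu_D(s)>1$, so $\Delta_s$ is rational. From
$g(s)\le(m-1)s$ we get $s>10/9$. For $t=\lfloor s\rfloor$, inequality
\eqref{genus} and Step 1 give
\[
0.33\,t<t\,\mu_D(t)\,(\mu_D(t)-0.67)\le2.02+0.51\cdot2.01<3.05 .
\]
Hence $s<10$, and so $m>1.1$. Therefore every line through $p$ is a
component of $D$.

{\em Step 4: a tangent anticanonical curve.}
Choose $y$ with $0\in\Delta_s$. Take $C\in|-K_S|$ meeting the germ
$\{y=0\}$ with multiplicity at least $2$.

If $C$ is irreducible, then $C\not\subset D$. So the disc $\Delta$ of
depth $2$ around $0$ satisfies $g_D(\Delta)\le D\cdot C-2\le0.01$. For
$s\ge2$ concavity gives $g(s)\le0.005\,s<1$. For $s<2$ we get
$g(s)\le0.01+(2-s)<1$. Both are false.

So $C=L+\iota L$ with $L$ a line. By Steps 1 and 3 only one of these
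lines, say $L$, passes through $p$. It has contact $i\ge2$ with
$\{y=0\}$ and coefficient $c\le0.51$ in $D$. We have
$(D-cL)\cdot L\le1.53$. If $i<s$, then $(D-cL)\cdot L\ge i\,\mu_D(s)>2$,
which is false. If $i\ge s$, then
\[
g(s)\le(D-cL)\cdot L-(1-c)s\le1.53-0.49\cdot\tfrac{10}9<1 .
\]
This contradiction completes the proof.
\end{proof}

Finally we show that in lengths one and two there are polar cylinders
with arbitrarily small $a$, even without a tacnodal pair.

\begin{exa}\label{example}
Suppose that there is no tacnodal pair. Let
$H=-K_S+aB+a_1E_1+a_2E_2$, where $0\le a_1<1$ and, for some integer
$m\ge2$,
\[
\frac1m<a\le1,\qquad1-\frac{2-a}{2m-1}<a_2<1 .
\]
We claim that $S$ contains an $H$-polar cylinder.

Choose a $(-1)$-section $\sigma$ which meets $E_1$ and misses $E_2$.
Contract $E_2$ and the components of the other five singular fibers
that meet $\sigma$. We get $\rho\colon S\to\PP^1\times\PP^1$. In suitable
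coordinates $(x,z)$, with $x$ on the base, $\bar\sigma=\rho(\sigma)$ is
the curve $z=x^2$. The point $\rho(E_2)=(x_0,y_0^2)$ is not on
$\bar\sigma$. Also $y_0\ne0,\infty$, as there is no tacnodal pair.

For $u\in\kk^*$ the expression
\[
\frac1y\Bigl((y+x)(y-u)^{2m+1}-(y-x)(y+u)^{2m+1}\Bigr)
\]
is a polynomial in $x$ and $z=y^2$ of bidegree $(1,m)$. It restricts to
$2(x-u)^{2m+1}$ on $\bar\sigma$. So it defines a smooth rational curve
$\Gamma$ meeting $\bar\sigma$ at a single point. The equation
$w^{2m+1}=(y_0-x_0)/(y_0+x_0)$ has a solution $w\ne\pm1$. Choosing $u$
with $w=(y_0-u)/(y_0+u)$ we get $\rho(E_2)\in\Gamma$. Now
\[
\rho_*H\equiv c\,\bar\sigma+c'\,\Gamma,\qquad
c=\frac{m(2+a)-2}{2m-1}>1,\qquad c'=\frac{2-a}{2m-1}>1-a_2 .
\]
Hence $H$ is equivalent to an effective divisor $D$ with support
$\rho^{-1}(\bar\sigma\cup\Gamma)$.

Blow up the point $\bar\sigma\cap\Gamma$ successively $2m+1$ times, and
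contract the transform of $\Gamma$, which is now a $(-1)$-curve. This
completes $V=S\setminus\supp D$ by a chain of rational curves. One end
of the chain is the transform of $\bar\sigma$, and its neighbor is a
$0$-curve. Elementary transformations at this neighbor turn the end
into a $0$-curve, which defines an $\A^1$-fibration $f\colon V\to\A^1$.
Removing finitely many fibers $f=t_i$ leaves a cylinder. It is the
complement of the support of
$D+\epsilon\operatorname{div}\prod(f-t_i)$ for small $\epsilon>0$, so it
is $H$-polar.
\end{exa}

\end{document}
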